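\documentclass[11pt,letterpaper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\theoremstyle{plain}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Prop}[Def]{Proposition}
\numberwithin{equation}{section}

\newcommand{\BB}{\mathbb{B}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\scH}{\mathscr{H}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diverg}{\operatorname{div}}

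\title[A short proof of generic regularity in dimension $8$]{A short proof of generic regularity for minimal hypersurfaces in dimension $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Y.~Li and Z.~Wang that, for a generic metric on a closed $8$-manifold, all locally stable minimal hypersurfaces are smooth and nondegenerate. Starting from the classical description of an isolated singularity, the proof consists of a Baire category argument, a blow-up argument and a count of dimensions. It treats $C^{k,\alpha}$ and $C^\infty$ metrics, and one-sided and two-sided hypersurfaces, at the same time.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Minimal hypersurfaces found by variational methods are smooth in ambient dimension at most $7$ \cite{Simons,SS}. In dimension $8$ they can have isolated singular points, as the Simons cone shows \cite{BDG}. For smooth minimal hypersurfaces, B.~White's bumpy metrics theorem \cite{White91,White17} says that degeneracy disappears for a generic metric. S.-T.~Yau \cite{Yau} asked whether the singularities of area minimizers disappear in the same way, and min-max theory raises this question for hypersurfaces that are only locally stable.

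Let $(M,g)$ be a closed Riemannian $8$-manifold. An embedded $C^2$ hypersurface $\Sigma\subset M$ is a \textbf{locally stable minimal hypersurface (LSMH)} if
\[
\scH^7(\Sigma)<\infty,\qquad \scH^5(\overline\Sigma\setminus\Sigma)=0,
\]
it is stationary for area in $M$, and it is stable near each point of $M$. It need not be connected or two-sided. We give a new proof of the following theorem.

\begin{Thm}[Li--Wang \cite{LW}]\label{Thm_Main}
Let $M$ be a closed smooth $8$-manifold, let $4\le k\le\infty$ and $\alpha\in(0,1)$. The space of $C^{k,\alpha}$ metrics on $M$ has a residual subset such that, for each $g$ in this subset, every LSMH in $(M,g)$ is regular and nondegenerate.
\end{Thm}

The first results of this kind concern minimizers. They are due to Hardt--Simon \cite{HS} and N.~Smale \cite{Smale} in dimension $8$, and have been extended up to dimension $11$ \cite{CMS,CMSW}. For min-max hypersurfaces in dimension $8$, the generic existence of one smooth example was proved by Chodosh--Liokumovich--Spolaor \cite{CLS} in positive Ricci curvature and by Li--Wang \cite{LW20} in general.

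We know of two earlier routes to Theorem \ref{Thm_Main}. The original one \cite{LW} first proves a Sard--Smale theorem for singular hypersurfaces, using three-annulus estimates together with Edelen's cone decomposition and quantitative uniqueness of tangent cones \cite{Edelen}. It then removes the singularities by induction on the Morse index and on a singular capacity, using \cite{Wang} and a new sheeting theorem. The second route, for smooth metrics, is through the much more general theorem of Carlotto--Li--Wang \cite{CLW} on strongly isolated singularities. They compute the Fredholm index of the Jacobi operator on weighted spaces, which is negative for a singular hypersurface, and show that it is nonnegative for generic metrics. This avoids the singular capacity, but keeps the three-annulus estimates, the quantitative uniqueness and the covering theorem based on \cite{Edelen}. These methods have been adapted to isoperimetric regions \cite{MNP} and to harmonic maps \cite{XLi}.

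The proof below uses none of these tools. All that it imports about singularities is the classical fact that each singular point of a single LSMH has a unique, regular, multiplicity one tangent cone (Theorem \ref{Thm_Structure}), and Simons' eigenvalue estimate \eqref{Equ_Simons}.

\subsection{Outline of the proof}

There are three steps.

First, we sort singular hypersurfaces into countably many classes, by requiring the regularity scale to be at least a fixed fraction of the distance to the singular set. In such a class no singularity can appear or disappear in a limit, and no multiplicity can form. So each class projects to a closed set of metrics. If this set had interior, we could pass to a minimal closed subfamily covering an open set of metrics. By Baire's theorem, the subfamily has a member $\Sigma$ at which the convergence to tangent cones is uniform. It is enough to work near this one member. This replaces both the cone decomposition and the quantitative uniqueness theorem.

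Second, let $\rho$ be the distance to the singular set and fix a suitable $\beta\in(0,1)$. We compare two hypersurfaces near $\Sigma$ by the supremum of $\rho^\beta$ times the distance from one to the other. A blow-up shows that this supremum cannot concentrate at a singular point. Hence normalized differences converge to a nontrivial solution of the linearized equation which is $O(\rho^{-\beta})$.

Third, local stability gives a positive Jacobi field near the singular set. It grows faster than $\rho^{-\beta}$, but slowly enough to be used in Green's formula. As a result, if the Jacobi fields of size $O(\rho^{-\beta})$ form a space of dimension $d$, then there is a $(d+1)$-dimensional space of conformal changes which $\Sigma$ cannot follow to first order. The changes in this space for which a nearby member of the subfamily exists form a Lipschitz image of a subset of $\RR^d$, so they have measure zero.

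Several ideas are borrowed. From \cite{LW} we take the use of finite-dimensional conformal slices, the Lipschitz parametrization by a kernel obtained from differences of pairs, and the observation that a cone is not asymptotic to its translates. That the cokernel exceeds the kernel, and that this is why singularities do not persist, is the insight of \cite{CLW}; Lemma \ref{Lem_Coker} is an elementary substitute for their index formula. The role of positive Jacobi fields goes back to \cite{HS}. Blow-up proofs of weighted supremum estimates are standard in gluing theory, see \cite{PR}. The two topological devices are Osgood's theorem on points of uniform convergence \cite{Osgood} and the irreducible restriction of a proper map, see \cite{Engelking}. For regular hypersurfaces we repeat White's argument \cite{White91}.

\subsection{Organization of the paper}

Section \ref{Sec_Prelim} fixes notation and states the classical results we use.

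Part \ref{Part_Generic} contains the first step. In Section \ref{Sec_Classes} we define the classes and state the local result, Theorem \ref{Thm_Local}. In Section \ref{Sec_Main} we deduce Theorem \ref{Thm_Main}.

Part \ref{Part_Tech} proves Theorem \ref{Thm_Local}. Section \ref{Sec_Cones} treats cones, Section \ref{Sec_Growth} is the second step, and Section \ref{Sec_Local} is the third.

Appendix \ref{Sec_App} records two routine facts about smooth hypersurfaces.

\section{Preliminaries}\label{Sec_Prelim}

Fix $M,k,\alpha$ as in Theorem \ref{Thm_Main}, where $C^{\infty,\alpha}$ means $C^\infty$. Fix also a smooth embedding $M\subset\RR^Q$. We use the following notation.
\begin{itemize}
\item $\cG$: the space of $C^{k,\alpha}$ metrics on $M$. It is completely metrizable.
\item $|x-y|$, $\dist$, $\BB_r(x)$: Euclidean distances and open balls in $\RR^Q$.
\item $\bd(S,S'):=\sup_{y\in\RR^Q}e^{-|y|}\,|\dist(y,S)-\dist(y,S')|$, a metric on the nonempty closed subsets of $\RR^Q$. For any nonempty sets we write $S_j\to S$ if $\bd(S_j,S)\to0$, that is, if the distance functions converge locally uniformly. For subsets of $M$ this is Hausdorff convergence of the closures.
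\item $\Sing(\Sigma)$: the set of points of $\overline\Sigma$ near which $\overline\Sigma$ is not an embedded $C^2$ hypersurface. We always take $\Sigma=\overline\Sigma\setminus\Sing(\Sigma)$, and call $\Sigma$ \textbf{regular} if $\Sing(\Sigma)=\emptyset$.
\item $\rho:=\min\{1,\dist(\cdot,\Sing(\Sigma))\}$, with $\rho\equiv1$ if $\Sigma$ is regular.
\item $L:=\Delta_\Sigma+|A|^2+\Ric_g(\nu,\nu)$: the Jacobi operator of $\Sigma\subset(M,g)$.
\end{itemize}
We let $L$ act on $g$-normal vector fields, so that no global unit normal $\nu$ is needed. Where one exists, we identify normal fields with functions. Lengths of normal fields, gradients and integrals are taken with respect to $g$. A \textbf{Jacobi field} is a solution of $Lu=0$, and a regular $\Sigma$ is \textbf{nondegenerate} if it has no nonzero Jacobi field. We call $\Sigma$ \textbf{stable} in an open set $U$ if $\int_\Sigma\langle u,Lu\rangle\le0$ for all $C^2$ normal fields with compact support in $\Sigma\cap U$. This follows from stability under ambient deformations, which is the convention of \cite{LW}.

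We use Schauder estimates, the Harnack inequality and the maximum principle \cite{GT} freely. In particular, minimal hypersurfaces for $g\in\cG$ are of class $C^{k+1,\alpha}$, and their Jacobi fields are of class $C^{k,\alpha}$.

\subsection{Graphical Convergence}\label{Subsec_Conv}

Let $g_j\to g$ in $\cG$. We consider two kinds of sequences of ambient manifolds $(M_j,\hat g_j)$ in $\RR^Q$:
\begin{itemize}
\item $(M,g_j)$, with limit $(M,g)$;
\item $\big((M-p_j)/s_j,\ s_j^{-2}g_j\big)$, where $p_j\to p$ in $M$ and $s_j\to0^+$, with limit $(T_pM,g_p)$.
\end{itemize}
In the second case, orthogonal projection to $T_pM$ gives charts on larger and larger balls, in which $\hat g_j\to g_p$ in $C^4_{loc}$. Hypersurfaces $S_j\subset M_j$ \textbf{converge graphically} to a hypersurface $S$ if $S_j\to S$ and, near each point of $S$, the $S_j$ are eventually single graphs converging to $S$ in $C^3$.

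\begin{Def}
A hypersurface $S$ is \textbf{$r$-flat} at $x\in S$ if
\[
\overline S\cap\BB_r(x)=\{x+v+\psi(v): v\in T_xS,\ |v|<r\}\cap\BB_r(x)
\]
for some map $\psi$ into the orthogonal complement of $T_xS$ in $\RR^Q$ with $\psi(0)=0$, $D\psi(0)=0$ and $\operatorname{Lip}(D\psi)\le1/r$.
\end{Def}

\begin{Lem}\label{Lem_Flat}
Let $S_j\subset(M_j,\hat g_j)$ be minimal hypersurfaces converging to a closed set $S$. Suppose that $S_j$ is $r_j$-flat at $x_j$, where $x_j\to x$ and $r_j\to r>0$. Then near $x$ the set $S$ is a minimal hypersurface and the $S_j$ are single graphs converging to it in $C^3$. Moreover $S$ is $r$-flat at $x$.
\end{Lem}

\begin{proof}
By Arzel\`a--Ascoli, the tangent planes and the maps $\psi_j$ subconverge in $C^1_{loc}$, and every such limit describes $S\cap\BB_r(x)$. Schauder estimates for the minimal surface equation improve the convergence to $C^3$.
\end{proof}

\subsection{Singularities of LSMH}

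By a \textbf{regular cone} in a Euclidean $8$-space we mean a set $\bC=\{r\omega:r>0,\ \omega\in\Gamma\}$, where the link $\Gamma$ is a closed embedded minimal hypersurface of the unit sphere \emph{other than an equator}. The link is two-sided, and it is connected by \cite{Frankel}. Let $\mu_1<\mu_2\le\mu_3\le\cdots$ be the eigenvalues of $-\Delta_\Gamma-|A_\Gamma|^2$. J.~Simons \cite[Lemma 6.1.7]{Simons} proved that
\begin{equation}\label{Equ_Simons}
\mu_1\le-6 .
\end{equation}

\begin{Thm}[Schoen--Simon, Ilmanen, Simon]\label{Thm_Structure}
Let $g\in\cG$ and let $\Sigma$ be an LSMH in $(M,g)$. Then $\Sing(\Sigma)$ is finite. For each $p\in\Sing(\Sigma)$ there is a regular cone $\bC_p\Sigma\subset(T_pM,g_p)$ such that $(\Sigma-p)/s$ converges graphically to $\bC_p\Sigma$ as $s\to0^+$.
\end{Thm}

The finiteness of the singular set and the smoothness of the links are due to Schoen--Simon \cite{SS}; see also \cite{Wic}. Tangent cones have multiplicity one by Ilmanen \cite[Theorem B]{Ilmanen}. By Allard's theorem \cite{Allard} they are therefore not flat, and the convergence is graphical. Uniqueness is due to L.~Simon \cite[Theorem 5]{Simon}. This statement is also the starting point of \cite{LW}.

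\part{Generic Regularity}\label{Part_Generic}

\section{Compact Classes and Uniform Points}\label{Sec_Classes}

\begin{Def}
For integers $N\ge0$ and $m\ge1$, let $\cK_{N,m}$ be the set of tuples $z=(g,\Sigma,p^1,\dots,p^N)$, where $g\in\cG$ and $\Sigma$ is a nonempty LSMH in $(M,g)$, such that:
\begin{enumerate}[(K1)]
\item $\Sing(\Sigma)=\{p^1,\dots,p^N\}$, and $|p^i-p^l|\ge3/m$ for $i\ne l$;
\item $\Sigma$ is $(\rho(x)/m)$-flat at every $x\in\Sigma$;
\item $\Sigma$ is stable in each $\BB_{1/m}(p^i)$;
\item for each $i$ and each $s\in(0,1/m]$, we have $|A|\ge1/(ms)$ at some point of $\Sigma\cap\partial\BB_s(p^i)$;
\item if $N=0$, then $\Sigma$ is degenerate.
\end{enumerate}
We regard $\cK_{N,m}$ as a subspace of the completely metrizable space
\begin{equation}\label{Equ_Ambient}
\cG\times\{\text{nonempty closed subsets of }M\}\times M^N,
\end{equation}
representing $\Sigma$ by its closure, and we put $\Pi(z):=g$.
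\end{Def}

The data of $z_j$ are written $g_j,\Sigma_j,p_j^i,\rho_j$, and similarly for $z'$ and $z_j'$. By (K2) and Lemma \ref{Lem_Flat}, if $z_j\to z$ then $\Sigma_j$ converges graphically to $\Sigma$.

\begin{Lem}[Covering and compactness]\label{Lem_Compact}\
\begin{enumerate}[(i)]
\item Every LSMH which is singular, or regular and degenerate, occurs in some $\cK_{N,m}$.
\item If $z_j\in\cK_{N,m}$ and $g_j\to g$ in $\cG$, then $z_j$ subconverges in $\cK_{N,m}$.
\end{enumerate}
In particular $\cK_{N,m}$ is closed in \eqref{Equ_Ambient}, and $\Pi:\cK_{N,m}\to\cG$ is a closed map with compact fibers.
\end{Lem}

\begin{proof}
(i) By Theorem \ref{Thm_Structure} and local stability, (K1), (K3) and (K4) hold for all large $m$. If (K2) failed at points $x_m$ for arbitrarily large $m$, these points would subconverge to a singular point $p$. But $(\Sigma-p)/|x_m-p|$ converges graphically to $\bC_p\Sigma$, so it is $r$-flat at all its points on the unit sphere for a fixed $r>0$. This is a contradiction.

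(ii) Pass to a subsequence such that $p_j^i\to p^i$ and $\Sigma_j$ converges to a closed set $S$. Put $\Sigma:=S\setminus\{p^1,\dots,p^N\}$. By Lemma \ref{Lem_Flat}, $\Sigma$ is a $g$-minimal hypersurface, and $\Sigma_j$ converges to it with one sheet in $C^3$ near each of its points. Hence (K3) and (K4) pass to the limit. By (K4) each $p^i$ is a singular point of $\Sigma$, which gives (K1), and Lemma \ref{Lem_Flat} gives (K2).

For $s\le1$, the set $\Sigma\cap\{s/2\le\rho\le s\}$ is covered by a bounded number of the balls in (K2), so its area is $O(s^7)$. Thus $\Sigma$ has finite area and, by a cutoff argument, is stationary across the $p^i$. It is stable near these points by (K3), and any minimal hypersurface is stable in a small ball about a regular point. So $\Sigma$ is an LSMH. Finally, if $N=0$, Jacobi fields on $\Sigma_j$ with supremum $1$ subconverge to a nonzero Jacobi field on $\Sigma$.
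\end{proof}

\begin{Def}
Let $\cZ\subset\cK_{N,m}$. We call $z\in\cZ$ a \textbf{uniform point} of $\cZ$ if, whenever $z_j\to z$ in $\cZ$ and $s_j\to0^+$,
\begin{equation}\label{Equ_Uniform}
(\Sigma_j-p_j^i)/s_j\to\bC_{p^i}\Sigma\qquad\text{for }i=1,\dots,N.
\end{equation}
\end{Def}

The convergence in \eqref{Equ_Uniform} is automatically graphical, by Lemma \ref{Lem_Flat} and the scale invariance of (K2).

\begin{Lem}\label{Lem_Uniform}
Every nonempty closed set $\cZ\subset\cK_{N,m}$ has a uniform point.
\end{Lem}

\begin{proof}
We may assume $N\ge1$. For $s>0$ put $T_sz:=\big((\Sigma-p^i)/s\big)_{i=1}^N$, and extend $\bd$ to $N$-tuples by taking the maximum. Each $T_s$ is continuous. By Theorem \ref{Thm_Structure}, $T_sz$ converges to $T_0z:=(\bC_{p^i}\Sigma)_{i=1}^N$ as $s\to0$. So for each integer $l\ge1$ the closed sets
\[
\cZ_{l,n}:=\{z\in\cZ:\ \bd(T_sz,T_{1/n}z)\le1/l\ \text{ for all }0<s\le1/n\},\qquad n\ge1,
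\]
cover $\cZ$. Since $\cZ$ is completely metrizable, Baire's theorem shows that $\bigcup_n\Int_{\cZ}\cZ_{l,n}$ is open and dense in $\cZ$, and that some $z$ belongs to this set for every $l$.

Let $z_j\to z$ in $\cZ$ and $s_j\to0^+$. Given $l$, choose $n$ with $z\in\Int_{\cZ}\cZ_{l,n}$. For large $j$,
\begin{align*}
\bd(T_{s_j}z_j,T_0z)&\le\bd(T_{s_j}z_j,T_{1/n}z_j)+\bd(T_{1/n}z_j,T_{1/n}z)+\bd(T_{1/n}z,T_0z)\\
&\le 2/l+o(1).
\end{align*}
As $l$ is arbitrary, $z$ is a uniform point.
\end{proof}

The analysis in this paper goes into the following local statement, which is proved in Part \ref{Part_Tech}.

\begin{Thm}\label{Thm_Local}
Let $z$ be a uniform point of a set $\cZ\subset\cK_{N,m}$. Then $z$ has an open neighborhood $\cU$ in $\cZ$ such that $\Pi(\cU)$ has empty interior in $\cG$.
\end{Thm}

\section{Proof of Main Theorem}\label{Sec_Main}

\begin{proof}[Proof of Theorem \ref{Thm_Main}]
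By Lemma \ref{Lem_Compact}, the metrics for which the conclusion fails lie in the union of the countably many closed sets $\Pi(\cK_{N,m})$. It suffices to show that each of these has empty interior.

Suppose that $\Pi(\cK_{N,m})$ contains a nonempty open set $\cO$. Consider the closed sets $\cZ\subset\cK_{N,m}$ with $\Pi(\cZ)\supset\cO$. The intersection of a chain of such sets is again such a set, because the fibers of $\Pi$ are compact. By Zorn's lemma there is a minimal one, which we call $\cZ$.

Lemma \ref{Lem_Uniform} and Theorem \ref{Thm_Local} give a nonempty relatively open set $\cU\subset\cZ$ such that $\cO\setminus\Pi(\cU)$ is dense in $\cO$. The set $\Pi(\cZ\setminus\cU)$ is closed and contains $\cO\setminus\Pi(\cU)$, so it contains $\cO$. This contradicts the minimality of $\cZ$.
\end{proof}

\part{Technical Work}\label{Part_Tech}

\section{Analysis on Regular Cones}\label{Sec_Cones}

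\begin{Lem}\label{Lem_Cone}
Let $\bC$ be a regular cone in $(T_pM,g_p)$.
\begin{enumerate}[(i)]
\item For all but finitely many $\beta\in(0,1)$, the only Jacobi field $v$ on $\bC$ with $\sup_{y\in\bC}|y|^\beta|v(y)|<\infty$ is $v=0$.
\item Every positive Jacobi field $v$ on $\bC$ satisfies $4v(y)\le v(y/2)\le8v(y)$.
\item If $e\in T_pM$ and $\dist(y,\bC+e)\to0$ as $y\to\infty$ in $\bC$, then $e=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\varphi_i$ be orthonormal eigenfunctions on the link $\Gamma$ for the eigenvalues $\mu_i$, with $\varphi_1>0$. On $\bC$ we have $L=\partial_r^2+6r^{-1}\partial_r+r^{-2}(\Delta_\Gamma+|A_\Gamma|^2)$. So the coefficients $v_i(r):=\int_\Gamma v(r\omega)\varphi_i(\omega)\,d\omega$ of a Jacobi field solve the Euler equation
\[
r^2v_i''+6rv_i'=\mu_iv_i\qquad\text{on }(0,\infty).
\]
Its exponents $\gamma_i^\pm$ are the roots of $\gamma(\gamma+5)=\mu_i$.

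(i) Since $\mu_i\to\infty$, only finitely many exponents lie in $(-1,0)$. Nonreal exponents have real part $-5/2$. So if $-\beta\in(-1,0)$ is not an exponent, then no nonzero solution is $O(r^{-\beta})$ both at $0$ and at $\infty$. Hence all $v_i$ vanish.

(ii) The function $v_1$ is positive on $(0,\infty)$. This excludes nonreal exponents and a logarithmic term, and gives $v_1=ar^{\gamma_1^+}+br^{\gamma_1^-}$ with $a,b\ge0$. By \eqref{Equ_Simons}, $-3\le\gamma_1^-\le\gamma_1^+\le-2$. For $i\ge2$ we have $\gamma_i^-<\gamma_1^-$ and $\gamma_i^+>\gamma_1^+$, while $|v_i|\le v_1\max_\Gamma|\varphi_i/\varphi_1|$ because $v>0$. Letting $r\to\infty$ and $r\to0$ gives $v_i=0$. Thus $v=v_1\varphi_1$, and the claim follows.

(iii) For $y\in\bC$ and $R\to\infty$,
\[
\dist(Ry,\bC+e)=\dist\big(-e,R(\bC-y)\big)\to\dist(e,T_y\bC).
\]
So $e$ is everywhere tangent to $\bC$. Then $\bC$ contains the line $y+\RR e$ for each $y\in\bC\setminus\RR e$, and hence $\overline\bC+e=\overline\bC$. If $e\ne0$, it follows that $\overline\bC$ is smooth at the origin. It is then a hyperplane, which we have excluded.
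\end{proof}

\section{Growth Estimate for Pairs}\label{Sec_Growth}

In this section and in Subsections \ref{Subsec_Linear} and \ref{Subsec_Singular}, we assume $N\ge1$ and fix a uniform point $z=(g,\Sigma,p^1,\dots,p^N)$ of $\cZ\subset\cK_{N,m}$. We also fix $\beta\in(0,1)$ for which Lemma \ref{Lem_Cone}(i) holds on each of the cones $\bC_{p^i}\Sigma$. Define
\[
X:=\Big\{C^2\text{ normal fields }u\text{ on }\Sigma:\ \sup_\Sigma\rho^\beta|u|<\infty,\ \ Lu=0\text{ near }\Sing(\Sigma)\Big\}.
\]

\begin{Prop}\label{Prop_Pairs}
Let $F\subset C^{k,\alpha}(M)$ be a finite-dimensional space of functions vanishing near $\Sing(\Sigma)$, with a norm $\|\cdot\|$. Suppose that $z_j\to z$ and $z_j'\to z$ in $\cZ$, and that $g_j'=e^{2f_j}g_j$ with $0\ne f_j\in F$. Put
\[
\delta_j:=\|f_j\|+\sup_{x\in\Sigma_j}\rho_j(x)^\beta\dist(x,\Sigma_j').
\]
Then there are $f\in F$ and $u\in X$, \textbf{not both zero}, with $Lu=7(\nabla f)^\perp$ and such that, along a subsequence,
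\begin{equation}\label{Equ_Limit}
\dist(x_j,\Sigma_j')/\delta_j\to\dist(u(x),T_x\Sigma)\qquad\text{whenever }\Sigma_j\ni x_j\to x\in\Sigma.
\end{equation}
\end{Prop}

\begin{proof}
We have $\delta_j\to0$, and we may assume $f_j/\delta_j\to f\in F$. Lemma \ref{Lem_Linearize} gives a solution $u$ of $Lu=7(\nabla f)^\perp$ satisfying \eqref{Equ_Limit}. The quantity $\dist(u(x),T_x\Sigma)$ is comparable to $|u(x)|$, with constants depending only on $g$. So $|u|\le C\rho^{-\beta}$ and $u\in X$.

Suppose that $f=0$ and $u=0$. Since $f=0$, for large $j$ there is $x_j\in\Sigma_j$ with
\begin{equation}\label{Equ_Max}
s_j^\beta\dist(x_j,\Sigma_j')\ge\delta_j/2,\qquad s_j:=\rho_j(x_j).
\end{equation}
Since $u=0$, \eqref{Equ_Limit} shows that the $x_j$ do not accumulate in $\Sigma$. So we may assume that they converge to a singular point $p=p^i$. Write $p_j,p_j'$ for the $i$-th singular points of $\Sigma_j,\Sigma_j'$, and put $\bC:=\bC_p\Sigma$ and $a_j:=|p_j'-p_j|$. Then $a_j\to0$, and $s_j=|x_j-p_j|\to0$. For every $t>0$, the definition of $\delta_j$ gives
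\begin{equation}\label{Equ_Scaled}
\dist\Big(y,\frac{\Sigma_j'-p_j}{t}\Big)\le\frac{\delta_j}{t^{1+\beta}}\,|y|^{-\beta}
\qquad\text{for }y\in\frac{\Sigma_j-p_j}{t},\quad|y|\le\frac1{mt}.
\end{equation}
We use this first with $t=a_j$ and then with $t=s_j$.

\medskip
\noindent\textbf{Claim.} $a_j/s_j\to0$.

\smallskip
Since $p_j'\in\overline{\Sigma_j'}$, \eqref{Equ_Max} gives $\delta_j\le2s_j^\beta(s_j+a_j)$. So if the claim fails, then $\delta_j\le Ca_j^{1+\beta}$ along a subsequence. We may also assume that $(p_j'-p_j)/a_j$ converges to a unit vector $e\in T_pM$. Apply \eqref{Equ_Uniform} at the scales $a_j$ to both $z_j$ and $z_j'$. This gives
\[
(\Sigma_j-p_j)/a_j\to\bC,\qquad(\Sigma_j'-p_j)/a_j\to\bC+e.
\]
By \eqref{Equ_Scaled} with $t=a_j$, we get $\dist(y,\bC+e)\le C|y|^{-\beta}$ for all $y\in\bC$. This contradicts Lemma \ref{Lem_Cone}(iii) and proves the claim.

\medskip
By the claim and \eqref{Equ_Uniform}, both
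\[
S_j:=(\Sigma_j-p_j)/s_j\qquad\text{and}\qquad S_j':=(\Sigma_j'-p_j)/s_j
\]
converge graphically to $\bC$. On each bounded set they are eventually minimal for the same metric $s_j^{-2}g_j$, because all functions in $F$ vanish on a fixed neighborhood of $p$. The unit vectors $y_j:=(x_j-p_j)/s_j\in S_j$ subconverge to some $y_\infty\in\bC$. Put $\varepsilon_j:=\delta_j/s_j^{1+\beta}$. By \eqref{Equ_Max},
\begin{equation}\label{Equ_Eps}
\varepsilon_j\le2\dist(y_j,S_j')\to0 .
\end{equation}
By \eqref{Equ_Scaled} with $t=s_j$, Lemma \ref{Lem_Linearize} applies to $S_j$ and $S_j'$ with the normalization $\varepsilon_j$. It gives a Jacobi field $v$ on $\bC$ with $|v(y)|\le C|y|^{-\beta}$ everywhere, and $v(y_\infty)\neq0$ by \eqref{Equ_Eps}. This contradicts the choice of $\beta$.
\end{proof}

\section{Proof of Theorem \ref{Thm_Local}}\label{Sec_Local}

\subsection{Kernel and Cokernel}\label{Subsec_Linear}

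\begin{Lem}\label{Lem_Positive}
There are $r_0>0$ and a nowhere vanishing Jacobi field $\phi$ on $\Sigma\cap\{\rho<2r_0\}$ such that
\[
C^{-1}\rho^{-1}\le|\phi|\le C\rho^{-4}\qquad\text{on }\Sigma\cap\{\rho\le r_0\}.
\]
\end{Lem}

\begin{proof}
Let $p\in\Sing(\Sigma)$. By Theorem \ref{Thm_Structure}, for small $r_0$ the hypersurface $\Sigma\cap\BB_{2r_0}(p)$ is two-sided and diffeomorphic to the product of the link with an interval. It is stable by (K3), so it carries a positive Jacobi field $\phi$. Indeed, as in \cite[Theorem 1]{FCS}, one solves the Dirichlet problem with boundary value $1$ on an exhaustion by compact domains, normalizes at a point, and applies the Harnack inequality.

Let $\Phi(s)$ be the maximum of $\phi$ on $\Sigma\cap\partial\BB_s(p)$. Since the link is connected, the Harnack inequality shows that $\phi$ is uniformly comparable to $\Phi(s)$ where $s/2\le|x-p|\le s$. It also shows that for any $s_j\to0$ the functions $\phi(p+s_j\,\cdot)/\Phi(s_j)$ subconverge locally uniformly to a positive Jacobi field on $\bC_p\Sigma$. By Lemma \ref{Lem_Cone}(ii), all limit points of $\Phi(s/2)/\Phi(s)$ as $s\to0$ lie in $[4,8]$. Hence $2\le\Phi(s/2)/\Phi(s)\le16$ for small $s$, and iteration gives the bounds.
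\end{proof}

\begin{Lem}\label{Lem_Coker}
The space $K:=\{u\in X:Lu=0\}$ has finite dimension $d$. There is a space $F\subset C^{k,\alpha}(M)$ of dimension $d+1$, consisting of functions that vanish near $\Sing(\Sigma)$, such that
\begin{equation}\label{Equ_Obstruction}
f\in F,\quad u\in X,\quad Lu=7(\nabla f)^\perp\qquad\Longrightarrow\qquad f=0.
\end{equation}
\end{Lem}

\begin{proof}
Let $u\in K$. The function $w=u/\phi$ solves $\diverg(|\phi|^2\nabla w)=0$, and it tends to $0$ at $\Sing(\Sigma)$ because $\beta<1$. By the maximum principle, $|w|\le\max_{\{\rho=r_0\}}|w|$ on $\{\rho\le r_0\}$. So $\sup_{\{\rho\ge r_0\}}|u|$ is a norm on $K$ which controls $\sup_{\{\rho\ge r_0/2\}}|u|$. By interior estimates its unit ball is totally bounded. Thus $d<\infty$.

Let $\chi\in C^\infty(M)$ be supported in $\{\rho<r_0\}$ and equal to $1$ near $\Sing(\Sigma)$. Put $\psi:=\chi\phi$. Then $L\psi$ has compact support and is of class $C^{k-1,\alpha}$. The lower bound in Lemma \ref{Lem_Positive} shows that $\psi\notin X$. The upper bound gives Green's formula
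\begin{equation}\label{Equ_Green}
\int_\Sigma\langle Lu,v\rangle=\int_\Sigma\langle u,Lv\rangle\qquad\text{for }u\in X,\ v\in X\oplus\RR\psi .
\end{equation}
Indeed, rescaled interior estimates give $|u|+\rho|\nabla u|\le C\rho^{-\beta}$ and $|v|+\rho|\nabla v|\le C\rho^{-4}$. The boundary $\Sigma\cap\{\rho=s\}$ has measure $O(s^6)$, so the boundary terms are $O(s^{1-\beta})$ and vanish as $s\to0$.

We next find a $(d+1)$-dimensional space $E$ of compactly supported $C^{k-1,\alpha}$ normal fields with $E\cap L(X)=\{0\}$. Let
\[
J:=\{v\in X\oplus\RR\psi:\ Lv=0\}.
\]
It contains $K$, and its dimension is $d$ or $d+1$. Choose a smooth function $\zeta\ge0$ on $M$, vanishing near $\Sing(\Sigma)$, such that $\int_\Sigma\zeta|v|^2>0$ for all nonzero $v\in J$.

\smallskip
\noindent\underline{\textit{Case I.}} $\dim J=d+1$. Take $E:=\zeta J$. If $\zeta v=Lu$ with $v\in J$ and $u\in X$, then $\int\zeta|v|^2=\int\langle Lu,v\rangle=0$ by \eqref{Equ_Green}. So $v=0$.

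\smallskip
\noindent\underline{\textit{Case II.}} $J=K$. Then $L\psi\notin L(X)$. Take $E:=\zeta K+\RR L\psi$, and suppose that $\zeta v+cL\psi=Lu$ with $v\in K$ and $u\in X$. Since $v\in X$, \eqref{Equ_Green} gives
\[
\int_\Sigma\zeta|v|^2=\int_\Sigma\langle v,L(u-c\psi)\rangle=\int_\Sigma\langle Lv,u-c\psi\rangle=0.
\]
So $v=0$, and then $c=0$. Taking $u=0$ here also shows that $\dim E=d+1$.

\smallskip
Finally, apply Lemma \ref{Lem_Extend} to a basis of $E$. The resulting functions span a space $F$ on which $f\mapsto7(\nabla f)^\perp$ is an isomorphism onto $E$.
\end{proof}

\subsection{The Singular Case}\label{Subsec_Singular}

\begin{proof}[Proof of Theorem \ref{Thm_Local} when $N\ge1$]
Let $K,d,F$ be as in Lemma \ref{Lem_Coker}. Choose points $q_1,\dots,q_d\in\Sigma$ such that no nonzero element of $K$ vanishes at all of them. Choose short smooth arcs $c_1,\dots,c_d$ in $M$ crossing $\Sigma$ transversally at $c_l(0)=q_l$. By graphical convergence, for $z'$ near $z$ the hypersurface $\Sigma'$ meets $c_l$ in exactly one point $c_l(P_l(z'))$. This defines a map $P=(P_1,\dots,P_d)$ into $\RR^d$, with $P(z')\to0$ as $z'\to z$.

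We claim that there are an open neighborhood $\cU$ of $z$ in $\cZ$ and a constant $C$ such that
\begin{equation}\label{Equ_Lip}
\|f\|\le C\,|P(z')-P(z'')|\qquad\text{if }z',z''\in\cU,\ f\in F\text{ and }g''=e^{2f}g'.
\end{equation}
Otherwise there are $z_j,z_j'\to z$ and $f_j\in F$ with $g_j'=e^{2f_j}g_j$ and $\|f_j\|>j\,|P(z_j)-P(z_j')|$. Let $\delta_j,f,u$ be given by Proposition \ref{Prop_Pairs}. By \eqref{Equ_Obstruction}, $f=0$, so $u$ is a nonzero element of $K$. On the other hand,
\[
\dist\big(c_l(P_l(z_j)),\Sigma_j'\big)\le C\,|P(z_j)-P(z_j')|\le C\delta_j/j.
\]
By \eqref{Equ_Limit}, $u(q_l)=0$ for every $l$. This contradicts the choice of the $q_l$ and proves \eqref{Equ_Lip}.

Now let $\bar g\in\cG$ be arbitrary, and put
\begin{equation}\label{Equ_Y}
Y:=\{f\in F:\ e^{2f}\bar g\in\Pi(\cU)\}.
\end{equation}
For each $f\in Y$ choose $z_f\in\cU$ with $\Pi(z_f)=e^{2f}\bar g$. By \eqref{Equ_Lip}, $P(z_f)\mapsto f$ is a well-defined Lipschitz map from a subset of $\RR^d$ onto $Y$. Since $\dim F=d+1$, the set $Y$ has measure zero in $F$. In particular it is not a neighborhood of $0$, so $\bar g$ is not an interior point of $\Pi(\cU)$.
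\end{proof}

\subsection{The Regular Case}

This case is White's theorem \cite{White91}. We include the argument, in a form that needs no separability of $\cG$.

\begin{proof}[Proof of Theorem \ref{Thm_Local} when $N=0$]
By Lemma \ref{Lem_Extend}, there is a space $F\subset C^{k,\alpha}(M)$ which $f\mapsto(\nabla f)^\perp$ maps isomorphically onto $\ker L$. Write $\Sigma$ and the nearby hypersurfaces as graphs of sections $w_0$ and $w$ of a tubular neighborhood of a fixed $C^\infty$ hypersurface close to $\Sigma$. Let $H(g',w)$ be the $g'$-mean curvature vector of the graph of $w$, regarded as a section of the same line bundle. Then $H$ is a $C^1$ map from an open subset of $C^4\times C^{2,\alpha}$ to $C^{0,\alpha}$. At a zero of $H$, the derivative $D_wH$ is the Jacobi operator, which is Fredholm of index $0$.

Consider the linear map $(f,u)\mapsto DH(g',w)(2fg',u)$ on $F\times C^{2,\alpha}$. At $(g,w_0)$ it equals $Lu-7(\nabla f)^\perp$. It is onto there, because the range of $L$ is the $L^2$-orthogonal complement of $\ker L$. So it is onto for all $(g',w)$ in an open neighborhood $\cV$ of $(g,w_0)$. By graphical convergence, $z$ has an open neighborhood $\cU$ in $\cZ$ all of whose elements are represented in $\cV$.

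For any $\bar g\in\cG$, the implicit function theorem shows that
\[
W:=\{(f,w):\ f\in F,\ (e^{2f}\bar g,w)\in\cV,\ H(e^{2f}\bar g,w)=0\}
\]
is a $C^1$ manifold of dimension $\dim F$. It is second countable, since each such $w$ lies in the separable space $C^3$. A Jacobi field $u$ on the graph of $w$ gives a tangent vector $(0,u)$ to $W$. Hence, by (K5), the set $Y$ defined as in \eqref{Equ_Y} consists of critical values of the projection $W\to F$. It has measure zero by Sard's theorem, and we conclude as before.
\end{proof}

\appendix

\section{Geometry of Nearby Minimal Graphs}\label{Sec_App}

Let $(M_j,\hat g_j)$ be a sequence of either kind from Subsection \ref{Subsec_Conv}, and let $\hat g$ be the limit metric.

\begin{Lem}\label{Lem_Linearize}
Let $S_j,S_j'\subset M_j$ be minimal for $\hat g_j$ and $e^{2f_j}\hat g_j$ respectively, and let both converge graphically to $S$. Suppose that $\delta_j\to0^+$, that $f_j/\delta_j\to f$ in $C^4_{loc}$, and that near each point of $S$ the functions $\dist(\cdot,S_j')/\delta_j$ are uniformly bounded on $S_j$. Then there is a $C^2$ normal field $u$ on $S$ with $Lu=7(\nabla f)^\perp$ such that, along a subsequence,
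\[
\dist(x_j,S_j')/\delta_j\to\dist(u(x),T_xS)\qquad\text{whenever }S_j\ni x_j\to x\in S.
\]
\end{Lem}

\begin{proof}
In coordinates $(y,t)\in\RR^7\times\RR$ near a point of $S$, write $S_j,S_j',S$ as the graphs of $w_j,w_j',w$. Let $H_j$ and $H$ be the scalar mean curvature operators on graphs for $\hat g_j$ and $\hat g$. Under a conformal change $e^{2f}\hat g$, the mean curvature vector $\vec H$ becomes $e^{-2f}(\vec H-7(\nabla f)^\perp)$. So
\[
H_j(w_j)=0,\qquad H_j(w_j')=7\,df_j(\nu_j'),
\]
where $\nu_j'$ is the upward $\hat g_j$-unit normal of $S_j'$. Subtracting, we see that $v_j:=(w_j'-w_j)/\delta_j$ solves the linear elliptic equation
\[
\Big(\int_0^1DH_j\big(w_j+\tau(w_j'-w_j)\big)\,d\tau\Big)v_j=7\,d(f_j/\delta_j)(\nu_j').
\]
Its coefficients and right-hand side converge in $C^1$. The $v_j$ are locally uniformly bounded, because the graphs are uniformly Lipschitz. By Schauder estimates they subconverge in $C^2_{loc}$ to a solution of $DH(w)v=7\,df(\nu)$. Since $S$ is minimal, the linearization of its mean curvature along any vector field is $L$ applied to the normal part of that field. Hence $u:=(v\,\partial_t)^\perp$ solves $Lu=7(\nabla f)^\perp$.

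If $S_j\ni x_j\to x$ in this chart, then the sets $(S_j'-x_j)/\delta_j$ converge to the affine plane $v(x)\partial_t+T_xS=u(x)+T_xS$. This gives the stated limit, and shows that $u$ does not depend on the chart. A diagonal argument over countably many charts completes the proof.
\end{proof}

\begin{Lem}\label{Lem_Extend}
Let $\Sigma$ be an LSMH for $g\in\cG$, and let $h$ be a compactly supported $C^{k-1,\alpha}$ normal field on $\Sigma$. Then there is $f\in C^{k,\alpha}(M)$, vanishing near $\Sing(\Sigma)$, with $7(\nabla f)^\perp=h$ on $\Sigma$.
\end{Lem}

\begin{proof}
By a partition of unity, we may assume that $h$ is supported in a $C^{k+1,\alpha}$ chart $(y,t)$ in which $\overline\Sigma=\{t=0\}$. There $g(h,\cdot)=7a(y)\,dt$ with $a\in C_c^{k-1,\alpha}$. Take $\eta\in C_c^\infty(\RR^7)$ with $\int\eta=1$, and put $f_0(y,t):=t\int a(y+t\xi)\eta(\xi)\,d\xi$. Integration by parts gives
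\[
\partial_{y_i}f_0=-\int a(y+t\xi)\,\partial_i\eta\,d\xi,\qquad
\partial_tf_0=\int a(y+t\xi)\,\big(\eta-\diverg(\xi\eta)\big)\,d\xi .
\]
So $f_0\in C^{k,\alpha}$, and $df_0=a\,dt$ along $\{t=0\}$. Multiplying $f_0$ by a cutoff in $t$ which equals $1$ near $t=0$ gives $f$.
\end{proof}

\begin{thebibliography}{CMSW25}

\bibitem[All72]{Allard} W.~K. Allard, \emph{On the first variation of a varifold}, Ann. of Math. 95 (1972), 417--491.

\bibitem[BDG69]{BDG} E.~Bombieri, E.~De Giorgi and E.~Giusti, \emph{Minimal cones and the Bernstein problem}, Invent. Math. 7 (1969), 243--268.

\bibitem[CLW24]{CLW} A.~Carlotto, Y.~Li and Z.~Wang, \emph{Non-persistence of strongly isolated singularities, and geometric applications}, arXiv:2411.12677.

\bibitem[CLS20]{CLS} O.~Chodosh, Y.~Liokumovich and L.~Spolaor, \emph{Singular behavior and generic regularity of min-max minimal hypersurfaces}, arXiv:2007.11560.

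\bibitem[CMS]{CMS} O.~Chodosh, C.~Mantoulidis and F.~Schulze, \emph{Generic regularity for minimizing hypersurfaces in dimensions 9 and 10}, Publ. Math. IH\'ES, doi:10.5802/pmihes.25.

\bibitem[CMSW25]{CMSW} O.~Chodosh, C.~Mantoulidis, F.~Schulze and Z.~Wang, \emph{Generic regularity for minimizing hypersurfaces in dimension 11}, preprint, 2025.

\bibitem[Ede21]{Edelen} N.~Edelen, \emph{Degeneration of $7$-dimensional minimal hypersurfaces which are stable or have bounded index}, arXiv:2103.13563.

\bibitem[Eng89]{Engelking} R.~Engelking, \emph{General Topology}, 2nd ed., Heldermann, 1989.

\bibitem[FS80]{FCS} D.~Fischer-Colbrie and R.~Schoen, \emph{The structure of complete stable minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math. 33 (1980), 199--211.

\bibitem[Fra66]{Frankel} T.~Frankel, \emph{On the fundamental group of a compact minimal submanifold}, Ann. of Math. 83 (1966), 68--73.

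\bibitem[GT83]{GT} D.~Gilbarg and N.~S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem[HS85]{HS} R.~Hardt and L.~Simon, \emph{Area minimizing hypersurfaces with isolated singularities}, J. Reine Angew. Math. 362 (1985), 102--129.

\bibitem[Ilm96]{Ilmanen} T.~Ilmanen, \emph{A strong maximum principle for singular minimal hypersurfaces}, Calc. Var. Partial Differential Equations 4 (1996), 443--467.

\bibitem[Li26]{XLi} X.~Li, \emph{Isolated singularities of harmonic maps with generic boundary data}, arXiv:2609.29994.

\bibitem[LW20]{LW20} Y.~Li and Z.~Wang, \emph{Generic regularity of minimal hypersurfaces in dimension 8}, arXiv:2012.05401.

\bibitem[LW25]{LW} Y.~Li and Z.~Wang, \emph{Minimal hypersurfaces for generic metrics in dimension 8}, Invent. Math. 240 (2025), 1193--1303; arXiv:2205.01047.

\bibitem[MNP25]{MNP} K.~Marshall-Stevens, G.~Niu and D.~Parise, \emph{Generic regularity of isoperimetric regions in dimension eight}, arXiv:2511.03795.

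\bibitem[Osg97]{Osgood} W.~F. Osgood, \emph{Non-uniform convergence and the integration of series term by term}, Amer. J. Math. 19 (1897), 155--190.

\bibitem[PR00]{PR} F.~Pacard and T.~Rivi\`ere, \emph{Linear and Nonlinear Aspects of Vortices}, Birkh\"auser, 2000.

\bibitem[SS81]{SS} R.~Schoen and L.~Simon, \emph{Regularity of stable minimal hypersurfaces}, Comm. Pure Appl. Math. 34 (1981), 741--797.

\bibitem[Sim83]{Simon} L.~Simon, \emph{Asymptotics for a class of non-linear evolution equations, with applications to geometric problems}, Ann. of Math. 118 (1983), 525--571.

\bibitem[Sim68]{Simons} J.~Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.

\bibitem[Sma93]{Smale} N.~Smale, \emph{Generic regularity of homologically area minimizing hypersurfaces in eight dimensional manifolds}, Comm. Anal. Geom. 1 (1993), 217--228.

\bibitem[Wan20]{Wang} Z.~Wang, \emph{Deformations of singular minimal hypersurfaces I, isolated singularities}, arXiv:2011.00548.

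\bibitem[Whi91]{White91} B.~White, \emph{The space of minimal submanifolds for varying Riemannian metrics}, Indiana Univ. Math. J. 40 (1991), 161--200.

\bibitem[Whi17]{White17} B.~White, \emph{On the bumpy metrics theorem for minimal submanifolds}, Amer. J. Math. 139 (2017), 1149--1155.

\bibitem[Wic14]{Wic} N.~Wickramasekera, \emph{A general regularity theory for stable codimension 1 integral varifolds}, Ann. of Math. 179 (2014), 843--1007.

\bibitem[Yau82]{Yau} S.-T. Yau, \emph{Problem section}, in Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 669--706.

\end{thebibliography}

\end{document}
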